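# A short proof of Efthymiou's theorem on counting colourings of sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efthymiou showed that for large $d$ and $k\ge(2+\varepsilon)d$, the logarithm of the number of $k$-colourings of $G(n,d/n)$ can be approximated deterministically in polynomial time, with polynomially small error and failure probability. We give a short proof from one counting inequality and first-moment bounds on cycles. The proof approximates the number of colourings itself, and shows that for its logarithm it suffices to count the edges. A separate short argument extends this to all $k>d+1$.

## 1. Introduction

Fix $d>0$ and an integer $k\ge3$, and let $n$ be large. Let $G=G(n,p)$ with $p=d/n$. We identify graphs on $[n]$ with their edge sets and put $m=|G|$. A *colouring* is a proper $k$-colouring, and $Z(H)$ is the number of colourings of $H$. Implied constants may depend on the fixed parameters.

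A number $\Psi$ is a *$\delta$-approximation* if
$$\left|\Psi-\tfrac1n\log Z(G)\right|\le\delta\cdot\tfrac1n\log Z(G).$$
The main theorem of [7] says that for $k\ge(2+\varepsilon)d$ and large $d$, a deterministic polynomial-time algorithm finds an $n^{-b}$-approximation with probability at least $1-n^{-a}$, for some constants $a,b>0$.

Put $d_*=\max(d,4)$ and $g=\log n/(10\log d_*)$. A cycle is *short* if its length is less than $g$, and *long* otherwise. Let $S$ be the union of the short cycles of $G$, and let $V(S)$ be the set of vertices on them. We prove the theorem in the following stronger form.

**Theorem 1.** *Let $\varepsilon>0$, $d\ge d_0(\varepsilon)$ and $k\ge(2+\varepsilon)d$. There is $a=a(\varepsilon,k)>0$ such that, with probability at least $1-n^{-a}$:*

*(i) $Z(G)=(1\pm n^{-a})\,(1-1/k)^{m-|S|}\,Z(S)$;*

*(ii) $\Psi=\log k+\frac mn\log(1-1/k)$ is an $n^{-2/3}$-approximation;*

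*(iii) the output of the algorithm of [7] is also an $n^{-2/3}$-approximation.*

Part (ii) gives the required polynomial-time algorithm: count the edges and evaluate $\Psi$ to $O(\log n)$ bits.

**Theorem 2.** *Parts (i) and (ii) hold, with some $a=a(d,k)>0$, whenever $k\ge3$ and $0<d<k-1$.*

### Previous work

Bandyopadhyay and Gamarnik [3] obtained the analogue of the formula in (ii) for regular graphs of large girth.

The proof in [7] approximates Gibbs marginals by marginals in balls, using two nested sequences of subgraphs. It needs bounds on conditioning constants, disagreement percolation [5], and an induction to handle dependent degrees along a path. Its Corollary 1.1 derives a closed formula like (ii) from the same percolation estimates. The journal version [8] reaches $k\ge(1+\varepsilon)d$, again by correlation decay, and relates the fluctuations of $Z(G)$ to edges and short cycles.

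Two other lines of work prove more in some respects, with heavier tools and with success probability stated as $1-o(1)$.

- The second moment method of Achlioptas and Naor [2], combined with small subgraph conditioning, determines the fluctuations of $\log Z$ for $d$ up to about $2k\log k$. See Bapst, Coja-Oghlan and Efthymiou [4] and Rassmann [11].
- Block recursions give deterministic approximation schemes of arbitrary accuracy for $k>3d+4$ (Yin and Zhang [12]) and for $k\ge(2+\varepsilon)d$ (Li and Yang [10]).

### What is new

The contribution is the proofs. They use no outside results beyond the inequalities of Markov, Chebyshev and Chernoff.

Section 2 is the whole proof of (i) and (ii). It charges the error made in adding an edge to the cycles through that edge, by an inequality valid in every subgraph of $G$. The weight of a cycle depends only on the edges that leave its vertex set, so its expectation factorises exactly. One application of Markov's inequality then controls all the errors together. This removes the nested sequences, the comparison of marginals, the conditioning constants, the percolation theorem and the induction on degrees. Part (iii) follows in a few lines in Section 3.

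Section 4 proves Theorem 2 and is not needed for Theorem 1. It averages over the graph before dividing by the number of colourings, so vertex degrees play no role. It covers the range $k\ge(1+\varepsilon)d$, $d$ large, of [8]. I have not seen polynomial error bounds stated elsewhere for the whole range $k>d+1$.

Several ingredients are borrowed. Kempe switching and weights of the form $1/(k-\text{degree})$ appear in [7]. Csikvári and Lin [6] use the cancellation in Lemma 1 for bipartite graphs. Starting from the short cycles and adding the other edges is the scheme of Efthymiou's samplers [9]. The weighting in Section 4 is a form of planting [1].

## 2. Proof of Theorem 1 (i) and (ii)

Put $\lambda=k/(k-1)$. Call a path *alternating* in a colouring if its vertices are coloured $1,2,1,2,\dots$ in order.

**Lemma 1.** *Let $uv\notin H$, and let $K$ be the number of colourings of $H$ that have an alternating path from $u$ to $v$. Then*
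$$|\lambda Z(H+uv)-Z(H)|\le kK.$$

*Proof.* Let $N_j$ count the colourings of $H$ in which $u$ has colour $1$ and $v$ has colour $j$. By symmetry of the colours,
$$Z(H+uv)=k(k-1)N_2,\qquad Z(H)=kN_1+k(k-1)N_2 .$$
Hence $\lambda Z(H+uv)-Z(H)=k(N_2-N_1)$.

In a colouring counted by $N_1$ or $N_2$, consider the component of $v$ in the subgraph induced by colours $1$ and $2$. If it does not contain $u$, swap the two colours on it. This pairs off the colourings counted by $N_1$ with those counted by $N_2$, except for the $K$ colourings that have an alternating path. So $|N_2-N_1|\le K$. ∎

For a cycle $C$ of $G$ and a vertex $y$ on it, let $D_C(y)$ be the number of neighbours of $y$ in $G$ that are not on $C$. Define
$$\phi(j)=\frac1{\max(1,\,k-2-j)},\qquad w(C)=\prod_{y\in V(C)}\phi(D_C(y)),\qquad x_e=k\sum_{C\ni e}w(C).$$
The last sum runs over the cycles of $G$ through the edge $e$.

**Lemma 2.** *For every $H\subseteq G$ and every $e\in G\setminus H$,*
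$$|\lambda Z(H+e)-Z(H)|\le x_e\,Z(H).$$

*Proof.* Let $e=uv$. If a colouring of $H$ has an alternating path from $u$ to $v$, then a shortest such path is induced in $H$. Fix an induced $u$–$v$ path $P$ of $H$, and let $C$ be the cycle $P+e$. By Lemma 1, it suffices to show that $P$ is alternating in at most $w(C)Z(H)$ colourings.

Start from such a colouring. Visit each vertex $y$ of $P$ once, and give it any colour not currently used on its neighbours in $H$. Its present colour is always allowed, and it has at most $2+D_C(y)$ neighbours because $P$ is induced. So there are at least $1/\phi(D_C(y))$ choices at $y$, and we obtain at least $1/w(C)$ distinct colourings of $H$. Each of them determines the starting colouring, since nothing off $P$ has changed. ∎

The next two lemmas contain all we need about the random graph. The first is standard and holds for every $d>0$.

**Lemma 3.** *With probability $1-O(n^{-0.2})$, the short cycles are vertex-disjoint, at most $n^{0.3}$ edges meet $V(S)$, and $m\le dn$.*

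*Proof.* Two distinct short cycles that meet span some $s\le2g$ vertices and at least $s+1$ edges. Since $(4d)^s\le d_*^{4g}=n^{0.4}$, this has probability at most
$$\sum_{s\le2g}\binom ns\binom{\binom s2}{s+1}p^{s+1}\le\sum_{s\le2g}\frac sn(4d)^{s+1}=O(n^{-1/2}).$$
The expected number of $\ell$-cycles is at most $d^\ell/(2\ell)$. Given that it is present, an $\ell$-cycle meets at most $\ell(1+d)$ edges in expectation. So the expected number of edges meeting $V(S)$ is $O(d_*^g)=O(n^{0.1})$, and Markov's inequality applies. The bound on $m$ follows from Chebyshev's inequality. ∎

**Lemma 4.** *Under the hypotheses of Theorem 1, the sum $W=\sum_{e\in G\setminus S}x_e$ satisfies $\mathbb EW=O(n^{-3a})$, where $a=\log(1+\varepsilon/4)/(30\log k)\le1/30$.*

*Proof.* Let $D\sim\mathrm{Bin}(n,p)$ and $\theta=1/(1+\varepsilon/4)$. By Chernoff's bound we can choose $d_0(\varepsilon)\ge4$ so that, for $d\ge d_0(\varepsilon)$,
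$$d\,\mathbb E\phi(D)\le\frac d{(1+\varepsilon/2)d-2}+d\,\mathbb P\big(D>(1+\varepsilon/2)d\big)\le\theta .$$

Fix an $\ell$-cycle $C$ of the complete graph. The event $C\subseteq G$ and the $\ell$ variables $D_C(y)$ depend on disjoint sets of pairs, so they are independent. Each $D_C(y)$ is stochastically dominated by $D$, and $\phi$ is nondecreasing. Hence
$$\mathbb E\big[\mathbf 1\{C\subseteq G\}\,w(C)\big]\le\big(p\,\mathbb E\phi(D)\big)^\ell\le(\theta/n)^\ell .$$
Only long cycles contribute to $W$. There are at most $n^\ell/(2\ell)$ possible $\ell$-cycles, and each is counted at most $\ell$ times. Therefore $\mathbb EW\le k\sum_{\ell\ge g}\theta^\ell=O(\theta^g)$. Finally, $\theta^g\le n^{-3a}$ because $d\le k$. ∎

**Proof of (i).** By Lemmas 3 and 4 and Markov's inequality, with probability at least $1-n^{-a}$ the conclusions of Lemma 3 hold and $W\le n^{-a}/2$. Work on this event. Since $S$ is a disjoint union of cycles and $k\ge3$,
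$$k^{n-|S|}\le Z(S)\le k^n.\tag{1}$$
Start from $S$ and add the other edges of $G$ one at a time. Lemma 2 gives
$$1-W\le\prod_{e\in G\setminus S}(1-x_e)\le\frac{\lambda^{m-|S|}Z(G)}{Z(S)}\le\prod_{e\in G\setminus S}(1+x_e)\le\exp(W).$$
This proves (i). ∎

**Proof of (ii).** By (i), (1) and $|S|\le n^{0.3}$,
$$\log Z(G)=n\Psi+O(n^{0.3}).\tag{2}$$
Also $m\log\lambda\le dn/(k-1)\le n$, so $\Psi\ge\log3-1>0$. The relative error in (2) is therefore $O(n^{-0.7})$, which proves (ii). ∎

## 3. The original estimator: proof of (iii)

Let $R$ be the set of edges of $G\setminus S$ that meet $V(S)$. On the event above we have $|R|\le n^{0.3}$. In that case the algorithm of [7] lists the edges of $G\setminus R$ as $e_1,\dots,e_r$ and outputs $\frac1n\log\widehat Z$, where
$$\widehat Z=k^n\prod_{i=1}^r\frac{Z(B_i+e_i)}{Z(B_i)}.$$
Here $B_i$ is the ball of radius $\log n/(2\log d)$ around the ends of $e_i$ in the graph $\{e_1,\dots,e_{i-1}\}$. We prove (iii) for *arbitrary* subgraphs $B_i\subseteq\{e_1,\dots,e_{i-1}\}$.

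The denominators are positive because $Z(G)>0$. There are two kinds of factor.

- If $e_i\notin S$, the factor is $(1\pm x_{e_i})/\lambda$ by Lemma 2. There are $m-O(n^{0.3})$ such edges, and their $x_{e_i}$ sum to at most $W$.
- If $e_i\in S$, the ends of $e_i$ have degree at most one in $B_i$, so the factor lies between $1-1/(k-1)$ and $1$. There are at most $n^{0.3}$ such edges.

Thus $\log\widehat Z=n\Psi+O(n^{0.3})$, and (iii) follows from (2). ∎

*Remark on running time.* If $B_i$ is a forest plus $j$ edges, its factor can be computed in time $k^{2j}n^{O(1)}$: enumerate the colours at the ends of those edges and of $e_i$, and use dynamic programming on the forest. It is asserted in [7], without proof, that $j=O(\log n)$ for every ball. We neither prove nor use this. Since the $B_i$ may be arbitrary, one can keep a spanning forest of each ball and at most $A\log n$ further edges, for any constant $A$. The factors are then computable in polynomial time and (iii) still holds. The cap changes nothing when the assertion holds with constant $A$. The algorithm in (ii) needs none of this.

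## 4. All $k>d+1$: proof of Theorem 2

The deduction of (ii) from (i) and Lemma 3 used only $k\ge3$ and $d\le k-1$. So it suffices to prove (i). We keep Lemmas 1 and 3, and replace Lemmas 2 and 4 by averaging Lemma 1 directly.

Fix $\theta$ with $d/(k-1)<\theta<1$, and put $\pi=\lambda p/(1-p)$. Choose $a\in(0,0.1]$ with $\theta^g\le n^{-3a}$. Call a map $\sigma:[n]\to[k]$ *balanced* if every colour class has at most $\theta/\pi$ vertices. Since $\pi n/k\to d/(k-1)<\theta$, Chernoff's bound shows that at most $k^n\exp(-\Omega(n))$ maps are unbalanced.

List all pairs of vertices as $f_1,\dots,f_N$, in order of their larger endpoint. Put $F=G\setminus S$ and $F_i=F\cap\{f_1,\dots,f_i\}$. Define
$$Y_i(\sigma)=\lambda^{|F_i|}\,\mathbf 1\{\sigma\text{ is a colouring of }S\cup F_i\},\qquad X_i=\sum_\sigma Y_i(\sigma),\qquad T=\sum_{i<N}|X_{i+1}-X_i|.$$
Then $X_0=Z(S)$ and $X_N=\lambda^{m-|S|}Z(G)$. So (i) holds whenever $T\le n^{-a}Z(S)$.

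**Step 1: unbalanced maps are negligible.** Let $G_i=G\cap\{f_1,\dots,f_i\}$. Since $F_i\subseteq G_i\subseteq S\cup F_i$,
$$Y_i(\sigma)\le\lambda^{|G_i|}\,\mathbf 1\{\sigma\text{ is a colouring of }G_i\}.$$
Suppose that $\beta$ of the pairs $f_1,\dots,f_i$ have differently coloured ends under $\sigma$. Independence of the edges gives
$$\mathbb EY_i(\sigma)\le(1-p+\lambda p)^\beta(1-p)^{i-\beta}\le\exp\big(p(\lambda\beta-i)\big).$$
If $j$ is the larger endpoint of $f_i$, then $i\ge\binom{j-1}2$ and $\beta\le(1-1/k)j^2/2$. Hence $\lambda\beta-i\le2n$ and $\mathbb EY_i(\sigma)\le\exp(2d)$, which also holds for $i=0$.

Let $U$ be the sum of $Y_i(\sigma)$ over all $i<N$ and all unbalanced $\sigma$. It follows that
$$\mathbb EU\le k^n\exp(-\Omega(n)).\tag{3}$$

**Step 2: each prescribed edge costs a factor $\pi$.** Write $\mathbb E_S$ for expectation conditional on $S$. For every fixed set $Q$ of pairs,
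$$\mathbb E_S\big[Y_i(\sigma)\,\mathbf 1\{Q\subseteq F\}\big]\le\pi^{|Q|}\,\mathbb E_SY_i(\sigma).\tag{4}$$
Indeed, on graphs with $Q\subseteq F$, the map $G\mapsto G\setminus Q$ is injective and leaves $S$ unchanged. It multiplies the probability of the graph by $((1-p)/p)^{|Q|}$, and it reduces $Y_i(\sigma)$ by a factor of at most $\lambda^{|Q|}$.

**Step 3: one increment.** Let $f_{i+1}=uv$. If $uv\notin F$, then $X_{i+1}=X_i$. Otherwise Lemma 1 gives $|X_{i+1}-X_i|\le k\sum Y_i(\sigma)$, summed over the $\sigma$ for which $S\cup F_i$ has an alternating path $P$ from $u$ to $v$. Such a path yields a set $Q\subseteq F$ of one of two types.

- If $P$ avoids $V(S)$, let $Q=P+uv$. This is a long cycle.
- Otherwise, follow $P$ from each end until it first reaches $V(S)$. Let $Q$ consist of $uv$ and these two segments, which are edge-disjoint and may have length zero.

Fix $S$ and a balanced $\sigma$. We sum $\pi^{|Q|}$ over all sets $Q$ that can arise in this way. Along an alternating path each successive vertex has a prescribed colour, so it can be chosen in at most $\theta/\pi$ ways. There are therefore at most $(\theta/\pi)^{\ell-2}$ possible cycles of length $\ell$. From either end there are at most $(\theta/\pi)^{j-1}|V(S)|$ possible segments of length $j\ge1$. So the sum is at most
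$$\eta_{uv}=\pi^2\sum_{\ell\ge g}\theta^{\ell-2}+\pi h_uh_v,\qquad\text{where}\quad h_u=\mathbf 1\{u\in V(S)\}+\frac{\pi|V(S)|}{1-\theta}.$$
A union bound and (4) now give
$$\mathbb E_S|X_{i+1}-X_i|\le k\,\eta_{uv}\,\mathbb E_SX_i+k\sum_{\sigma\text{ unbalanced}}\mathbb E_SY_i(\sigma).\tag{5}$$

**Step 4: summing the increments.** Let $\mathcal A$ be the event that $S$ is a vertex-disjoint union of cycles with $|S|\le n^{0.3}$. It is determined by $S$, and by Lemma 3 it has probability $1-O(n^{-0.2})$. Since $\pi=O(1/n)$, on $\mathcal A$ we have $\sum_uh_u=O(n^{0.3})$. Hence
$$\eta:=k\sum_{uv}\eta_{uv}=O(\theta^g+n^{-0.4})=O(n^{-3a}).$$
Sum (5) over $i$ and use $X_i\le Z(S)+T$. This gives
$$\mathbb E_ST\le\eta\,\big(Z(S)+\mathbb E_ST\big)+k\,\mathbb E_SU.$$
On $\mathcal A$ we have $\eta\le1/2$ for large $n$, so $\mathbb E_ST\le2\eta Z(S)+2k\,\mathbb E_SU$. Divide by $Z(S)$ and average over $S$. By (1) and (3),
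$$\mathbb E\left[\frac T{Z(S)};\,\mathcal A\right]\le O(n^{-3a})+k^{n^{0.3}}\exp(-\Omega(n))=O(n^{-3a}).$$
By Markov's inequality and Lemma 3, with probability $1-O(n^{-2a})\ge1-n^{-a}$ we have both $T\le n^{-a}Z(S)$ and the conclusions of Lemma 3. This proves (i), and hence (ii). ∎
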